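\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\KM}{K^{\mathrm M}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The divisible case of the Milnor--Kato conjecture]
{The divisible case of the Milnor--Kato conjecture\\
via the classical Hilbert Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a prime $\ell$. Call a field $F$ \emph{$\ell$-special} if its
characteristic is not $\ell$ and it has no nontrivial finite extension
of degree prime to $\ell$. Such a field contains the group $\mu_\ell$ of
$\ell$-th roots of unity, which we identify with $\Z/\ell$. For a finite
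extension $K$ of $F$, with absolute Galois group $G_K$, put
$H^m(K)=H^m(G_K,\Z/\ell)$, and let $\{a\}\in H^1(K)$ be the Kummer class
of $a\in K^*$. The cup products $\{a_1\}\dotsm\{a_m\}$ are called
\emph{symbols}. Their span $S^m(K)$ is the image of the norm residue map
\[
 \KM_m(K)/\ell\longrightarrow H^m(K).
\]

The Milnor--Kato (or Bloch--Kato) conjecture, now a theorem of Voevodsky
and Rost \cite{Voev,Voev2}, says that this map is bijective. Its proof is
an induction on the degree, in which one first treats $\ell$-special
fields whose next Milnor K-group is $\ell$-divisible. We give a short
proof of this step, in the following form.

\begin{theorem}\label{main}
Let $F$ be an $\ell$-special field and $n\ge1$. Suppose that
$H^n(K)=S^n(K)$ for every finite extension $K/F$, and that
$S^{n+1}(F)=0$. Then $H^{n+1}(F)=0$.
\end{theorem}

This contains the main theorem of Positselski \cite[Theorem~1]{Pos},
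which has the same conclusion under stronger assumptions: the norm
residue map is to be bijective in degree $n$ for all $K$, and
$\KM_{n+1}(F)/\ell=0$.

The earlier proofs known to me are those of Voevodsky
\cite[Section~5]{Voev} (see also \cite[Chapter~3]{HW}) and Positselski,
the latter being free of motivic cohomology. They pass the condition
$\KM_{n+1}/\ell=0$ from $F$ to a cyclic extension by a lemma of Suslin
\cite{Sus}, which builds an inverse to the transfer map from generators
and relations. This requires transfers on Milnor K-groups and a form of
Hilbert's Theorem~90 in degree $n$. In \cite{Pos} that form is extracted
from a six-term exact sequence, itself proved by computing with chain
homotopies and Bockstein extensions.

None of these tools is needed below, and Milnor K-groups will not appear
again. The condition we pass to a cyclic extension $E/F$ is $S^{n+1}=0$.
To treat a product $\{x\}\gamma$, with $x\in E^*$ and $\gamma\in H^n(F)$,
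we write $\gamma$ as a corestriction from the field
$F(\sqrt[\ell]{N_{E/F}x})$ and apply the \emph{classical} Theorem~90
to $x$. All that has to be known about cyclic extensions is then the
following.

\begin{proposition}\label{cyclic}
Let $F$ be an $\ell$-special field, $E/F$ a cyclic extension of degree
$\ell$, and $n\ge1$. Suppose that $H^n(F)$ and $H^n(E)$ are spanned by
symbols and that $S^{n+1}(F)=0$. Then $\res\colon H^{n+1}(F)\to H^{n+1}(E)$
is injective and $\cor\colon H^n(E)\to H^n(F)$ is surjective.
\end{proposition}

The statement is not new: it is a special case of the exact sequence in
\cite[Proposition~2]{Pos}, and is closely related to
\cite[Proposition~5.2]{Voev}. We prove it directly by a divisibility
argument, and make no attempt to recover the general sequences
of \cite{Pos}.

Several ideas are borrowed. Lemma~\ref{BT} and its proof are due to Bass
and Tate \cite{BT}. Passing to coinvariants, and corestricting from an
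auxiliary radical extension, are devices from Suslin's lemma as presented
in \cite[Lemma~3]{Pos}. What changes is that Theorem~90 is applied to the
factor of degree one, so that no inverse map has to be constructed. The
lifting of symbols and the filtration of $\F_\ell[\Gal(E/F)]$ used in
Section~2 are standard; compare \cite{Voev,Pos}. Among related results,
Becher \cite{Bech} showed by elementary means that a field over which all
quaternion algebras split has no Brauer classes of order two. A criterion
for cohomological dimension in terms of corestrictions was derived from
Voevodsky's theorems in \cite{LLMS}.

\section{Symbols in a Cyclic Extension}

Here we prove Theorem~\ref{main}, taking Proposition~\ref{cyclic} for
granted until Section~2.

An $\ell$-special field is perfect, and by Sylow's theorem its finite
Galois extensions have $\ell$-groups as Galois groups. So each of its
finite extensions has $\ell$-power degree and is again $\ell$-special.
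In particular, polynomials of degree less than $\ell$ split over such a
field.

We use only textbook Galois cohomology \cite{NSW}. Besides Kummer theory,
Shapiro's lemma and Hilbert's Theorem~90, this includes the relations
$\{a\}\{1-a\}=0$ and $\{a\}\{-a\}=0$, and the following properties of
corestriction. Write $\gamma_K$ for the restriction of a class $\gamma$
to $K$. Corestriction commutes with field automorphisms, satisfies
$\cor_{K/F}\{x\}=\{N_{K/F}x\}$, and is $H^*(F)$-linear on both sides (the
projection formula). For a finite Galois extension $E/F$, the double
coset formula gives
\begin{align}
 (\cor_{K/F}\xi)_E&=\cor_{EK/E}(\xi_{EK})\qquad\text{if }E\cap K=F,
 \label{base}\\
 (\cor_{E/F}\xi)_E&=\textstyle\sum_{s\in\Gal(E/F)}s\xi.\label{trace}
\end{align}

\begin{lemma}[Bass--Tate]\label{BT}
Let $K$ be $\ell$-special, $[L:K]\in\{1,\ell\}$, and $m\ge1$. Then
$S^m(L)$ is spanned by the products $\{x\}\gamma_L$ with $x\in L^*$ and
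$\gamma\in S^{m-1}(K)$. Consequently $\cor_{L/K}S^m(L)\subset S^m(K)$.
\end{lemma}

\begin{proof}
We may assume $L=K(\omega)\ne K$. An element of $L^*$ is a polynomial in
$\omega$ of degree less than $\ell$, hence a product of a constant and
factors $\omega-a$ with $a\in K$. We have
$\{\omega-a\}\{\omega-a\}=\{\omega-a\}\{-1\}$. For $a\ne b$, the elements
$(\omega-a)/(b-a)$ and $(\omega-b)/(a-b)$ add up to $1$, so
\[
 \bigl(\{\omega-a\}-\{b-a\}\bigr)\bigl(\{\omega-b\}-\{a-b\}\bigr)=0.
\]
By graded commutativity, these identities prove the first assertion for
$m=2$, and it follows for all $m$ by induction. The second assertion
holds because $\cor_{L/K}(\{x\}\gamma_L)=\{N_{L/K}x\}\gamma$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{up}
If $F$ satisfies the hypotheses of Theorem~\ref{main}, then so does
every cyclic extension $E/F$ of degree $\ell$.
\end{lemma}

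\begin{proof}
Only the vanishing of $S=S^{n+1}(E)$ needs proof. Let $\sigma$ generate
$\Sigma=\Gal(E/F)$ and put $t=\sigma-1$. Since $t^\ell=0$ in
$\F_\ell[\Sigma]$, it is enough to show that $S=tS$. By Lemma~\ref{BT},
this amounts to
\[
 \{x\}\gamma_E\in tS\qquad\text{for all }x\in E^*,\ \gamma\in H^n(F).
\]
Choose $\theta$ with $\theta^\ell=N_{E/F}x$, and let $K=F(\theta)$. Either
$K=F$ or $K/F$ is cyclic of degree $\ell$, so by Proposition~\ref{cyclic}
we can write
\[
 \gamma=\cor_{K/F}\eta,\qquad \eta\in H^n(K)=S^n(K).
\]

Suppose that $K\ne E$. Then $E\cap K=F$. Put $L=EK$ and regard $\sigma$
as a generator of $\Gal(L/K)$. As $N_{L/K}(x/\theta)=1$, Hilbert's
Theorem~90 gives $x=\theta\cdot\sigma z/z$ for some $z\in L^*$. The class
$\eta_L$ is fixed by $\sigma$, so
\[
 \{x\}_L\,\eta_L=(\{\theta\}\eta)_L+t(\{z\}\eta_L).
\]
Apply $\cor_{L/E}$. By the projection formula and \eqref{base}, the
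result is
\[
 \{x\}\gamma_E=\bigl(\cor_{K/F}(\{\theta\}\eta)\bigr)_E
  +t\,\cor_{L/E}(\{z\}\eta_L).
\]
By Lemma~\ref{BT}, the first corestriction on the right lies in
$S^{n+1}(F)=0$ and the second lies in $S$. Hence $\{x\}\gamma_E\in tS$.

If $K=E$, then \eqref{trace} gives, modulo $tS$,
\[
 \{x\}\gamma_E=\sum_{s\in\Sigma}s\bigl(\{s^{-1}x\}\eta\bigr)
 \equiv\sum_{s\in\Sigma}\{s^{-1}x\}\eta=\{\theta^\ell\}\eta=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A class $\alpha\in H^{n+1}(F)$ vanishes over some finite Galois extension
of $F$. The Galois group is an $\ell$-group, so this extension is a tower
of cyclic extensions of degree $\ell$. By Lemma~\ref{up}, all fields in
the tower satisfy the hypotheses of the theorem. By
Proposition~\ref{cyclic}, restriction on $H^{n+1}$ is injective at each
step. Therefore $\alpha=0$.
\end{proof}

\section{Restriction and Corestriction}

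It remains to prove Proposition~\ref{cyclic}. Let $W=\Q_\ell/\Z_\ell(n)$,
a discrete Galois module, and let $W_r\simeq\mu_{\ell^r}^{\otimes n}$ be
its $\ell^r$-torsion submodule. Thus $W_1=\Z/\ell$. We abbreviate
$H^m(G_K,X)$ to $H^m(K,X)$.

\begin{lemma}\label{div}
If $K$ is $\ell$-special and $H^n(K)=S^n(K)$, then the map
$H^{n+1}(K)\to H^{n+1}(K,W)$ is injective and the group $H^n(K,W)$ is
$\ell$-divisible.
\end{lemma}

\begin{proof}
Consider the exact sequence $0\to W_r\to W_{r+1}\to W_1\to0$. A symbol in
$H^n(K)$ lifts to $H^n(K,W_{r+1})$, namely to the product of the
corresponding Kummer classes modulo $\ell^{r+1}$. So
$H^{n+1}(K,W_r)\to H^{n+1}(K,W_{r+1})$ is injective for every $r$, and the
first assertion follows in the direct limit. The second is equivalent to
it, by the cohomology sequence of
$0\to W_1\to W\xrightarrow{\ell}W\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cyclic}]
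Let $\sigma$ generate $\Sigma=\Gal(E/F)$, and put $t=\sigma-1$ and
$N=1+\sigma+\dots+\sigma^{\ell-1}$. Consider the modules
\[
 P=W\otimes\Z[\Sigma],\qquad M=W_1\otimes\Z[\Sigma]\subset P,
\]
with the diagonal action of $G_F$. The ring $\Z[\Sigma]$ acts on the
second factor, and this action commutes with $G_F$. We identify $W$ with
$W\otimes N$, the kernel of $t$ on $P$. By Shapiro's lemma,
$H^*(F,P)=H^*(E,W)$ and $H^*(F,M)=H^*(E)$. The inclusions $W\subset P$ and
$W_1\subset M$ induce restriction, and the map $N\colon M\to W_1$ induces
corestriction.

The module $M$ is free of rank one over
$\F_\ell[\Sigma]=\F_\ell[t]/(t^\ell)$, and $N=t^{\ell-1}$ in this ring.
Let $M_i$ be the kernel of $t^i$ on $M$. Then $M_1=W_1$, $M_\ell=M$, and
there are exact sequences
\begin{equation}\label{filt}
 0\longrightarrow M_1\longrightarrow M_i\overset{t}{\longrightarrow}
 M_{i-1}\longrightarrow0,\qquad 2\le i\le\ell.
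\end{equation}

\smallskip
\emph{Restriction.} Put $J=tP$. We have a commutative diagram with exact
rows, whose vertical arrows are inclusions:
\[
\begin{CD}
 0 @>>> M_1 @>>> M_2 @>t>> M_1 @>>> 0\\
 @. @VVV @VVV @VVV @.\\
 0 @>>> W @>>> P @>t>> J @>>> 0.
\end{CD}
\]
The top row is an extension of $\Z/\ell$ by $\Z/\ell$ in
$\F_\ell$-vector spaces, so its connecting map $H^n(F)\to H^{n+1}(F)$ is
the product with a class in $H^1(F)$. This map is zero, because
$H^1(F)H^n(F)=S^{n+1}(F)=0$. Hence the connecting map
\[
 \partial\colon H^n(F,J)\longrightarrow H^{n+1}(F,W)
\]
of the bottom row vanishes on the image of $H^n(F,M_1)$. We will show
that $\partial=0$.

Write $\ell-N=tq$ with $q\in\Z[\Sigma]$. Since $NJ=0$, we have $\ell=tq$
on $J$. As $J$ is divisible, $t\colon J\to J$ is onto. Its kernel
$J\cap W$ is killed by $\ell$ and contains $M_1$, so it equals $M_1$. The
resulting cohomology sequence shows that a class in $H^n(F,J)$ killed by
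$t$ comes from $H^n(F,M_1)$, and is therefore killed by $\partial$.

Now let $A=\ker\partial$. This is a $\Z[\Sigma]$-module quotient of
$H^n(F,P)=H^n(E,W)$, so it is $\ell$-divisible by Lemma~\ref{div}. Thus
$A=\ell A\subset tA$. The map $t\colon J\to J$ factors as
$J\subset P\xrightarrow{t}J$, whence
\[
 t\,H^n(F,J)\subset A\subset tA.
\]
Given $y\in H^n(F,J)$, we can therefore find $a\in A$ with $t(y-a)=0$.
Then $\partial y=\partial(y-a)=0$, as claimed.

It follows that $H^{n+1}(F,W)\to H^{n+1}(E,W)$ is injective. By
Lemma~\ref{div}, so is $H^{n+1}(F)\to H^{n+1}(E,W)$. The latter map
factors through $\res\colon H^{n+1}(F)\to H^{n+1}(E)$, which is
consequently injective.

\smallskip
\emph{Corestriction.} We have just shown that
$H^{n+1}(F,M_1)\to H^{n+1}(F,M)$ is injective. Hence
$H^{n+1}(F,M_1)\to H^{n+1}(F,M_i)$ is injective for every $i$. By
\eqref{filt}, all the maps
\[
 H^n(F,M_\ell)\overset{t}{\longrightarrow}H^n(F,M_{\ell-1})
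 \overset{t}{\longrightarrow}\dotsb\overset{t}{\longrightarrow}H^n(F,M_1)
\]
are surjective. Their composite is induced by $t^{\ell-1}=N$, so it is
the corestriction.
\end{proof}

\begin{remark}
For $n=1$, the first hypothesis of Theorem~\ref{main} holds by Kummer
theory. So the argument shows, with no appeal to $K_2$, that if every
cyclic algebra of degree $\ell$ over an $\ell$-special field splits, then
the Brauer group of that field has no $\ell$-torsion.
\end{remark}

\end{document}
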